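\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\W}{\mathcal W}
\newcommand{\R}{\mathbb R_+}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sd}{\operatorname{sd}}

\title{Sharp estimation windows for (sparse) exchangeable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The dilated empirical graphon of a size-$s$ sparse exchangeable graph is known to estimate the law of the size-$r$ graph consistently when $r$ is fixed. We determine how fast $r$ may grow with $s$. For every graphex, the estimator is almost surely consistent in edit distance below $r=(\log s)/\kappa$ and inconsistent above it, where $\kappa$ is the maximal entropy density of the graphon. Under a mild approximability condition the same threshold holds in total variation, and we show that this can fail without the condition. With no condition at all, consistency in total variation holds as long as the size-$r$ graph has at most $(1-\varepsilon)\log_2 s$ vertices, with an explicit distribution-free error bound. No estimator can improve the constant in this last statement.
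\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper asks how much of the law of a sparse exchangeable graph can be recovered from one observation. These random graphs were introduced by Caron and Fox \cite{CF} and characterized in \cite{VR15,BCCH}. Their parameter is a \emph{graphex} $\W=(I,S,W)$, whose components generate isolated edges, stars, and an inhomogeneous random graph. A graphex defines a growing family of finite unlabeled graphs $(G_s)_{s\ge0}$, in which $s$ plays the role of the sample size. We write $P_r$ for the law of $G_r$.

Veitch and Roy \cite{VR} proposed to estimate $\W$ by the \emph{dilated empirical graphon}, which is the adjacency matrix of $G_s$ drawn with pixels of side $1/s$. Let $\hat P_{r,s}$ be the law of the size-$r$ graph generated by this estimate. Their main theorem says that $\hat P_{r,s}\to P_r$ in probability for each fixed $r$, along sequences $s\to\infty$. Janson \cite{Jan} strengthened this to almost sure convergence along all real $s$, for every graphex.

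In these results the size $r$, which we call the \emph{window}, does not grow. Anyone who simulates networks from the estimate needs to know how large the simulated networks may be. We therefore consider two questions:
\begin{enumerate}
\item How fast may the window grow with $s$, for a given graphex?
\item What window can be guaranteed for all graphexes, and can another estimator guarantee more?
\end{enumerate}

The answer to the first question is given by an entropy. Let $h(x)=-x\log x-(1-x)\log(1-x)$, and let $\Lambda$ be Lebesgue measure.

\begin{defn}
The \emph{maximal entropy density} of a graphon $W$ is
\[
\kappa=\kappa(W)=\sup_{0<\Lambda(A)<\infty}\ \frac1{2\Lambda(A)}\int_{A\times A}h(W).
\]
\end{defn}

This number is finite for every graphex, and it vanishes exactly when $W$ is $\{0,1\}$-valued almost everywhere. To see why it matters, consider the roughly $r\Lambda(A)$ vertices of $G_r$ whose latent types lie in $A$. The edges among them have entropy about $\frac12r^2\int_{A\times A}h(W)$. The estimator has only about $s$ observed vertices with which to imitate each of them, so it can supply entropy at most about $r\Lambda(A)\log s$. The two quantities balance, for the worst $A$, at $r=(\log s)/\kappa$.

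Our first main result, Theorem~\ref{thm:threshold}, shows that this is the exact threshold. We compare laws in total variation, written $\|\cdot\|$, and in a transportation distance $\bar d_r$ based on editing graphs. For every graphex, almost surely as $s\to\infty$,
\[
\sup_{r\le c\log s}\bar d_r(\hat P_{r,s},P_r)\to0\quad\text{if }c\kappa<1 .
\]
If $c\kappa>1$, then $\bar d_r$ stays bounded away from zero for all $r\ge c\log s$, and the total variation distance tends to one. For fixed $r$ the two distances are equivalent, so this contains the earlier consistency theorems. Below the threshold the convergence also holds in total variation if $\W$ is \emph{tame}, meaning that it can be approximated by step functions at subexponential cost. Block models are tame, as are graphexes with bounded Lipschitz or monotone components and polynomial tails.

One might hope that $(\log s)/\kappa$ is the total variation threshold for every graphex. This is false, and the reason is tied to our second question. Write $v(F)$ for the number of vertices of $F$. Our second main result, Theorem~\ref{thm:universal}, is that for every graphex and every integer $V\ge1$,
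\[
\E\sum_{F:\,v(F)\le V}\bigl|\hat P_{r,s}(F)-P_r(F)\bigr|\le5\sqrt{V2^V\,r/s}.
\]
It follows that the estimator is almost surely consistent in total variation as long as $G_r$ has at most $(1-\varepsilon)\log_2s$ vertices with high probability. Estimating each of the roughly $2^{V^2/2}$ probabilities separately would reach only $V$ of order $\sqrt{\log s}$.

Our third main result, Theorem~\ref{thm:minimax}, shows that the constant is optimal. For every estimator there is a fixed $\{0,1\}$-valued graphon on $[0,1]^2$ on which it fails in total variation at $r=(1+\varepsilon)\log_2s$. Thus the dilated empirical graphon attains the minimax window. These graphons have $\kappa=0$, so they also show that tameness cannot be dropped from the first result. For an individual graphex that is not tame, our results bound the total variation threshold from both sides but do not determine it.

The closest analogue of our threshold comes from ergodic theory. For suitable stationary processes of entropy $H$, the empirical law of $k$-blocks in a sample of length $n$ is consistent for $k\le(\log n)/(H+\varepsilon)$. Ornstein and Weiss \cite{OW} proved this in the $\bar d$-distance, and Marton and Shields \cite{MS} proved it in total variation for weak Bernoulli processes. Our use of two distances follows theirs. For graphs, the entropy rate is replaced by a supremum over subsets, as in the formula of \cite{DHM} for the clique number of a $W$-random graph. The integral $\int h(W)$ is the usual graphon entropy; see \cite{HJS}. When $W$ is a constant $w$ on $[0,1]^2$, our threshold is $2\log s/h(w)$. To first order, this is the threshold for one binomial random graph to occur as an induced subgraph of another, found by Chatterjee and Diaconis \cite{CD} for $w=1/2$ and by Surya, Warnke and Zhu \cite{SWZ} in general.

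The estimation problem for exchangeable arrays goes back to Kallenberg \cite{Kal}. Fixed-window convergence of graphexes is related to graph limits in \cite{BCCV} and is metrized explicitly in \cite{BCCL}. From \cite{VR,Jan} we take the reverse martingale structure and the comparison of sampling with and without replacement. Averaging over disjoint blocks is Hoeffding's device \cite{Hoe}, and our truncated second moment arguments are in the spirit of channel resolvability \cite{HV}.

Section~\ref{sec:prelim} contains definitions, and Section~\ref{sec:sampling} contains the facts about sampling that we need. The three main results are proved in Section~\ref{sec:known}. Section~\ref{sec:unknown} gives consequences for the case where $s$ is not observed.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and may have loops but not multiple edges. Unless we say otherwise, they are unlabeled and their isolated vertices are discarded. We write $e(F)$ for the number of non-loop edges of $F$, and $\|P-Q\|=\sum_F(P(F)-Q(F))_+$. The abbreviation ``whp'' means with probability tending to one.

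\begin{defn}\label{def:graphex}
A \emph{graphex} $\W=(I,S,W)$ consists of a number $I\ge0$, a measurable $S:\R\to\R$, and a symmetric measurable $W:\R^2\to[0,1]$ with $\int W(x,x)\,dx<\infty$. We require that there be sets $H$ of arbitrarily small measure such that $S$ is integrable on $H^c$ and $W$ is integrable on $(H^c)^2$. The graphex is \emph{integrable} if one can take $H=\emptyset$.
\end{defn}

This includes all graphexes of \cite{VR,Jan}. Indeed, by \cite[Proposition 2.4]{BCCL}, for those graphexes the set $H=\{x:S(x)+\int W(x,y)\,dy>D\}$ has finite measure for every $D>0$, and the graphex is integrable off it. Its measure tends to zero as $D\to\infty$.

Let $\{(\theta_i,\vartheta_i)\}$ be a unit-rate Poisson process on $\R^2$. Its points are the \emph{latent points}, with \emph{labels} $\theta_i$ and \emph{types} $\vartheta_i$. The graphex process has three kinds of edges, built from independent random variables.
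\begin{enumerate}
\item There is a \emph{$W$-edge} $\theta_i\theta_j$, for $i\le j$, if a uniform variable $\zeta_{\{i,j\}}$ is at most $W(\vartheta_i,\vartheta_j)$.
\item Each latent point has its own unit-rate Poisson process on $\R^2$. Each point $(\sigma,\chi)$ of it with $\chi\le S(\vartheta_i)$ gives a \emph{star edge} from $\theta_i$ to a leaf labeled $\sigma$.
\item Each point $(\rho,\rho')$ of a rate-$I$ Poisson process on $\R^2$ gives a \emph{dust edge} $\rho\rho'$.
\end{enumerate}
For $T\subset\R$, let $\Gamma_T$ be the labeled graph formed by the edges with both ends in $T$, and let $G_T$ be its unlabeled version. We abbreviate $T=[0,s]$ to $s$. Two graphexes with the same $I$ will always be coupled by using the same random variables.

The estimated law has a simple description. To draw from $\hat P_{r,s}$, replace each vertex of $G_s$ by an independent $\mathrm{Poi}(r/s)$ number of copies. Join copies of adjacent vertices. Copies of a looped vertex get loops and are joined to each other.

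\begin{defn}
Allow two operations on a graph, with an unlimited supply of isolated vertices: adding or deleting one edge costs $1/r^2$, and changing all edges at one vertex arbitrarily costs $1/r$. Let $d_r(F,F')$ be the minimum of $1$ and the least cost of turning $F$ into $F'$. The \emph{edit distance} $\bar d_r(P,Q)$ is the infimum of $\E\,d_r(F,F')$ over couplings of $F\sim P$ and $F'\sim Q$.
\end{defn}

Note that $\min(1,r^{-2})\|P-Q\|\le\bar d_r(P,Q)\le\|P-Q\|$.

A graphex is a \emph{step graphex} if there are disjoint sets $A_1,\dots,A_m$ of finite positive measure, called steps, with the following property. The values $S(x)$, $W(x,x)$, and $W(x,y)$ for $x\ne y$ depend only on which steps contain the arguments, and vanish if an argument lies in no step. Its \emph{complexity} is the largest of $1$, $m$, $\sum_a\Lambda(A_a)$, $\int S$ and $I$. For two graphexes with the same $I$, put
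\[
\Delta(\W,\W')=\inf_H\Bigl\{\Lambda(H)+\int_{(H^c)^2}|W-W'|+\int_{H^c}\bigl(|S-S'|+|W(x,x)-W'(x,x)|\bigr)\Bigr\}.
\]
Counting the expected numbers of latent points in $H$ and of discrepant edges off $H$ gives, for $r\ge1$,
\begin{equation}\label{eq:couple}
\PP(\Gamma_r\ne\Gamma'_r)\le r^2\Delta(\W,\W'),\qquad \bar d_r(P_r,P_r')\le\Delta(\W,\W').
\end{equation}

\begin{lem}\label{lem:step}
For every graphex, $\kappa(W)<\infty$. For every $\eta>0$ there is a step graphex $\W'$ with $\Delta(\W,\W')<\eta$ and $\kappa(W')\le\kappa(W)+\sqrt\eta$.
\end{lem}

\begin{proof}
We have $|h(x)-h(y)|\le h(|x-y|)\le2\sqrt{|x-y|}$. By Cauchy--Schwarz, any two graphons therefore satisfy $\kappa(U')\le\kappa(U)+\|U-U'\|_1^{1/2}$. Take $H$ as in Definition~\ref{def:graphex} with $\Lambda(H)<\eta/2$, and let $U=W1_{(H^c)^2}$. Then $\kappa(U)\le\|U\|_1^{1/2}$ and $\kappa(U)\le\kappa(W)\le\kappa(U)+\Lambda(H)\log2$. Now approximate $U$, $S1_{H^c}$ and $W(x,x)$ in $L^1$ by step functions on a common grid.
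\end{proof}

\begin{defn}
Let $M(\eta)$ be the infimum of the complexities of step graphexes $\W'$ with $\Delta(\W,\W')<\eta$. The graphex $\W$ is \emph{tame} if $\log M(\eta)=o(\eta^{-1/2})$ as $\eta\to0$.
\end{defn}

Step graphexes are tame. Suppose that $S$, $W$ and $W(x,x)$ are bounded, and Lipschitz or monotone in each variable. Suppose also that their integrals outside $[0,L]$, respectively $[0,L]^2$, decay as a power of $L$. Then averaging over a grid shows that $M(\eta)$ is polynomial in $1/\eta$, so the graphex is tame.

Finally, the bound $(eN/x)^x$ for $x\le N$ gives the following estimate, valid for all $x>0$:
\begin{equation}\label{eq:subsets}
\text{an $N$-set has at most $e^{2\sqrt{xN}}$ subsets of size at most $x$.}
\end{equation}

\section{Sampling}\label{sec:sampling}

A \emph{$p$-sampling} of a graph keeps each vertex independently with probability $p$ and returns the induced graph without its isolated vertices. For $r\le s$, let $\tilde P_{r,s}$ be the law of an $r/s$-sampling of $G_s$, given $G_s$.

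Let $\F_s=\sigma(G_{s'}:s'\ge s)$. Replacing all labels in $[0,s]$ by fresh uniform labels in $[0,s]$ preserves the law of the construction and changes no $G_{s'}$ with $s'\ge s$. Hence, as in \cite[Section 3]{VR},
\begin{equation}\label{eq:labels}
\text{given $\F_s$, the labels of $\Gamma_s$ are i.i.d.\ uniform on $[0,s]$.}
\end{equation}
The same holds if vertices and edges carry marks that do not depend on the labels.

In particular, $\tilde P_{r,s}$ is the conditional law of $G_r$ given $\F_s$, and its mean is $P_r$. For any graphex, $P_r$ is obtained from $P_{r'}$, $r'\ge r$, by $r/r'$-sampling. Since the estimate is itself a graphex, $\|\hat P_{r,s}-P_r\|$ is nondecreasing in $r$.

We also recall the law of large numbers \cite{BCCH,BCCV}: for an integrable graphex,
\begin{equation}\label{eq:lln}
e(G_s)/s^2\to\bar e:=\tfrac12\|W\|_1+\|S\|_1+I\quad\text{a.s.}
\end{equation}
Indeed, for $s\ge k$ the left side is the conditional expectation, given $\F_s$, of the average of the i.i.d.\ variables $e(G_{(i-1,i]})$, $i\le k$. It is thus a reverse martingale, and letting $k\to\infty$ identifies its limit.

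Our upper bounds rest on an exact variance formula. It says that two $r/s$-samplings overlap in a graphex process of size $r^2/s$.

\begin{lem}\label{lem:overlap}
Let $r\le s$ and $u=r^2/s$. Let $Z$ be the collection of all random variables in the construction that involve only labels in $[0,u]$. Then, for every $F$,
\[
\Var\tilde P_{r,s}(F)=\Var\PP(G_r=F\mid Z).
\]
The same holds for marked graphs.
\end{lem}

\begin{proof}
Let $T_1=[0,r]$ and $T_2=[0,u]\cup(r,2r-u]$. Both lie in $[0,s]$, and a uniform point of $[0,s]$ belongs to them independently, each with probability $r/s$. By \eqref{eq:labels}, $G_{T_1}$ and $G_{T_2}$ are independent with law $\tilde P_{r,s}$ given $\F_s$. They are also i.i.d.\ given $Z$, because the remaining variables that they use are disjoint and equally distributed. So both random variables in the statement have mean $P_r(F)$ and second moment $\PP(G_{T_1}=G_{T_2}=F)$.
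\end{proof}

Given an integer $V\ge1$, every graph $F$ has a \emph{witness set} of at most $V+2$ vertices, defined as follows. If $v(F)\le V$, it is the whole vertex set. Otherwise it is a set that induces a graph with more than $V$ non-isolated vertices, found by adding edges one at a time.

\begin{lem}\label{lem:replace}
For $p=r/s\le1$ we have $\sum_{v(F)\le V}|\hat P_{r,s}(F)-\tilde P_{r,s}(F)|\le2(V+2)p$. Consequently,
\begin{equation}\label{eq:replace}
\|\hat P_{r,s}-P_r\|\le\|\tilde P_{r,s}-P_r\|+\PP(v(G_r)>V)+2(V+2)p.
\end{equation}
\end{lem}

\begin{proof}
Independently for each vertex $w$ of $G_s$, couple $X_w\sim\mathrm{Bern}(p)$ and $N_w\sim\mathrm{Poi}(p)$ so that $N_w=0$ whenever $X_w=0$. This is possible since $1-e^{-p}\le p$, and it gives $\PP(N_w\ne1\mid X_w=1)=1-e^{-p}\le p$. The $X_w$ produce a draw from $\tilde P_{r,s}$, and the $N_w$ produce a draw from $\hat P_{r,s}$.

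Except with probability $(V+2)p$, we have $N_w=1$ throughout the witness set of the first draw. In that case the two draws are equal or both have more than $V$ vertices. This proves the first claim. For the second, split $\sum_F(P_r(F)-\hat P_{r,s}(F))_+$ according to whether $v(F)\le V$.
\end{proof}

The next lemma turns convergence in mean, with no rate, into almost sure convergence.

\begin{lem}\label{lem:as}
Let $r(s)$ be nondecreasing, let $V(s)\ge1$ be integers, and let $t(s)=s^{1-\varepsilon}$ with $0<\varepsilon<1$. Suppose that, as $s\to\infty$,
\[
\E\|\tilde P_{r(s),t(s)}-P_{r(s)}\|\to0,\qquad\PP\bigl(v(G_{r(s)})>V(s)\bigr)\to0,\qquad V(s)r(s)/t(s)\to0 .
\]
Then $\sup_{r\le r(s)}\|\hat P_{r,s}-P_r\|\to0$ almost surely.
\end{lem}

\begin{proof}
Put $r_n=r(2^n)$, $t_n=t(2^n)$ and $k_n=\lfloor2^{n-1}/t_n\rfloor$. For $i\le k_n$, let $\tilde P^{(i)}$ be the law of an $r_n/t_n$-sampling of $G_{((i-1)t_n,it_n]}$. Let $Y_n$ be the average of the i.i.d.\ variables $\|\tilde P^{(i)}-P_{r_n}\|$. Then $\E Y_n\to0$ and $\Var Y_n\le1/k_n$.

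For $s\ge2^{n-1}$, \eqref{eq:labels} gives $\tilde P_{r_n,s}=\E[\tilde P^{(i)}\mid\F_s]$ for each $i$. By convexity, $\|\tilde P_{r_n,s}-P_{r_n}\|\le\E[Y_n\mid\F_s]$. The left side is right-continuous in $s$, so Doob's inequality over rational $s$ gives
\[
\PP\Bigl(\sup_{s\ge2^{n-1}}\|\tilde P_{r_n,s}-P_{r_n}\|>\E Y_n+\delta\Bigr)\le\frac1{k_n\delta^2}.
\]
This is summable in $n$, so the supremum tends to zero almost surely. For $s\in[2^{n-1},2^n]$ and $r\le r(s)$ we have $\|\hat P_{r,s}-P_r\|\le\|\hat P_{r_n,s}-P_{r_n}\|$. Now apply \eqref{eq:replace} with $V=V(2^n)$.
\end{proof}

\section{Estimation with known sizes}\label{sec:known}

By Lemma~\ref{lem:overlap}, the error of $\tilde P_{r,s}$ is governed by what a small initial piece of the process reveals about $G_r$. Each vertex of $G_r$ falls in that piece with probability $r/s$. We show that the estimator is accurate when the number of ways in which such a vertex can matter is much less than $s/r$.

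We count these ways twice. In Section~\ref{sec:universal} we count the ways to attach the vertex to the rest of $G_r$, which gives the distribution-free bound. In Section~\ref{sec:entropy} we count the possible initial pieces, which gives the entropy threshold. Section~\ref{sec:minimax} contains the lower bound for arbitrary estimators.

\subsection{A Distribution-Free Bound}\label{sec:universal}

\begin{thm}\label{thm:universal}
Let $\W$ be any graphex.
\begin{enumerate}
\item[(a)] For all $r,s>0$ and all integers $V\ge1$,
\[
\E\sum_{v(F)\le V}|\hat P_{r,s}(F)-P_r(F)|\le5\sqrt{V2^Vr/s}.
\]
Hence $\E\|\hat P_{r,s}-P_r\|\le\PP(v(G_r)>V)+5\sqrt{V2^Vr/s}$.
\item[(b)] Let $r(s)$ be nondecreasing, and suppose that for some $\varepsilon\in(0,1)$ we have $v(G_{r(s)})\le(1-\varepsilon)\log_2s$ whp. Then $\sup_{r\le r(s)}\|\hat P_{r,s}-P_r\|\to0$ almost surely.
\end{enumerate}
\end{thm}

\begin{proof}
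(a) Put $p=r/s$ and $x=\sqrt{V2^Vp}$. The sum is at most $2$, so we may assume $x\le1/2$. Let $u$ and $Z$ be as in Lemma~\ref{lem:overlap}. Let $G'=G_{(u,r]}$, which is independent of $Z$, and let $J$ be the number of vertices of $\Gamma_r$ with label at most $u$. Given $G_r$, each vertex is counted in $J$ independently with probability $u/r=p$. Put $f_j(F)=\PP(G_r=F,\,J=j\mid Z)$. Lemma~\ref{lem:overlap} gives
\[
\E|\tilde P_{r,s}(F)-P_r(F)|\le\sum_{j\ge0}\sd f_j(F),
\]
where $\sd$ denotes the standard deviation.

Suppose that $J=j\ge1$ and $v(G_r)\le V$. Then $G_r$ arises from $G'$ by restoring $j$ vertices one at a time, discarding isolated vertices at each stage. Consider a stage that starts from a graph with $v_0<V$ vertices. The result is determined by the neighbors of the new vertex among these, by whether it has a loop, and by the number of its other neighbors, all of which are pendant. There are at most $2^{v_0}\cdot2\cdot(V-v_0)\le2^V$ possibilities. If $v_0=V$ there is only one.

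So $G_r$ lies in a set $\mathcal N_j(G')$ of at most $2^{Vj}$ graphs. For $v(F)\le V$ it follows that $f_j(F)\le\nu_j(F):=\PP(F\in\mathcal N_j(G'))$, where $\sum_F\nu_j(F)\le2^{Vj}$. Also $\E f_j(F)\le P_r(F)(Vp)^j$. By Cauchy--Schwarz,
\[
\sum_{v(F)\le V}\sd f_j(F)\le\sum_{v(F)\le V}\sqrt{\nu_j(F)\,\E f_j(F)}\le x^j .
\]

For $j=0$, write $f_0(F)=\nu_0(F)-g(F)$, where $\nu_0(F)=\PP(G'=F)$ and $g(F)=\PP(G'=F,\,J>0\mid Z)\le\nu_0(F)$. Then
\[
\sum_{v(F)\le V}\sd f_0(F)\le\sum_{v(F)\le V}\sqrt{\nu_0(F)\,\E g(F)}\le\sqrt{\PP(J>0,\ v(G')\le V)}\le\sqrt{(V+2)p}.
\]
The last step holds because the event requires some vertex of the witness set of $G_r$ to have label at most $u$. Since $(V+2)p\le\frac32x^2$, summing over $j$ gives
\begin{equation}\label{eq:tilde}
\E\sum_{v(F)\le V}|\tilde P_{r,s}(F)-P_r(F)|\le\bigl(2+\sqrt{3/2}\bigr)x.
\end{equation}
Lemma~\ref{lem:replace} adds at most $3x^2\le\frac32x$, which proves (a).

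(b) Let $q=\PP(G_1\ne\emptyset)$. If $q=0$, all the graphs are empty. Otherwise $v(G_r)$ dominates a $\mathrm{Bin}(\lfloor r\rfloor,q)$ variable, so the hypothesis forces $r(s)=O(\log s)$. Take $V(s)=\lfloor(1-\varepsilon)\log_2s\rfloor$ and $t(s)=s^{1-\varepsilon/2}$. Then $V2^Vr/t\to0$, and \eqref{eq:tilde}, with $t$ in place of $s$, verifies the hypotheses of Lemma~\ref{lem:as}.
\end{proof}

\subsection{The Entropy Threshold}\label{sec:entropy}

We begin by showing that every part of $G_r$ can be described with about $\kappa r$ nats per vertex. In this subsection, a graph on $[j]=\{1,\dots,j\}$ is labeled and loopless, and may have isolated vertices.

\begin{lem}\label{lem:compress}
Let $\W$ be any graphex and let $\delta>0$. For all large $r$ there are families $\mathcal C_j$ of graphs on $[j]$, with $|\mathcal C_j|\le e^{(\kappa+\delta)rj}$, such that the following holds with probability at least $1-\delta$. For every $j$, the non-loop $W$-edges on any $j$ latent points with labels at most $r$ form a graph isomorphic to a member of $\mathcal C_j$.
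\end{lem}

\begin{proof}
Let $\eta\in(0,1)$ be small. Lemma~\ref{lem:step} gives a step graphex $\W'$ with $\Delta(\W,\W')<\eta^3$ and $\kappa':=\kappa(W')\le\kappa+\eta$. Let $A_1,\dots,A_m$ be its steps and $w_{ab}$ the values of $W'$. Color each latent point with label at most $r$ by its step, using color $0$ if it lies in no step. By Markov's inequality, except with probability $2\eta$,
\begin{equation}\label{eq:close}
\begin{gathered}
\text{the non-loop $W$-edges and $W'$-edges differ only}\\
\text{at a set of at most $\eta r$ points and in at most $\eta^2r^2$ other pairs.}
\end{gathered}
\end{equation}

For a set $U$ of these points, let $L(U)$ be minus the logarithm of the conditional probability, given the colors, of the $W'$-graph observed on $U$. Given the colors, $L(U)$ is a sum of independent, uniformly bounded terms, one for each pair with nonzero colors. If $U$ has $n_a$ points of color $a$, the mean of $L(U)$ is at most $\frac12\sum_{a,b\ge1}n_an_bh(w_{ab})$.

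Whp each color $a\ge1$ has at most $(1+\eta)r\Lambda(A_a)$ points. We can then choose $A\subset\bigcup_aA_a$ with $\Lambda(A\cap A_a)=n_a/((1+\eta)r)$. The mean is at most
\[
(1+\eta)^2r^2\cdot\frac12\int_{A\times A}h(W')\le(1+\eta)^2r^2\kappa'\Lambda(A)\le(1+\eta)\kappa'r|U|.
\]
By Hoeffding's inequality, $L(U)$ exceeds its mean by $\eta^2r^2$ with probability $e^{-\Omega(r^2)}$. There are only $2^{O(r)}$ sets of points with nonzero colors. So whp,
\[
L(U)\le\lambda r|U|\quad\text{for all $U$ with $|U|\ge\eta r$,}\qquad\text{where }\lambda=(1+\eta)\kappa'+\eta.
\]

For $j<\eta r$, let $\mathcal C_j$ consist of all graphs on $[j]$; there are at most $e^{\eta rj}$. For $j\ge\eta r$, form $\mathcal C_j$ by choosing a coloring of $[j]$, then a graph whose conditional probability is at least $e^{-\lambda rj}$, and then changes as in \eqref{eq:close}. By \eqref{eq:subsets},
\[
|\mathcal C_j|\le(m+1)^j\cdot e^{\lambda rj}\cdot2^j2^{\eta rj}\cdot e^{2\eta rj}.
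\]
This proves the lemma once $\eta$ is small enough and $r$ is large.
\end{proof}

\begin{lem}\label{lem:tame}
Let $\W$ be tame, let $\lambda>\kappa$, and put $t=e^{\lambda r}$. As $r\to\infty$, we have $\E\|\tilde P_{r,t}-P_r\|\to0$, and $v(G_r)\le V$ whp for some $V=e^{o(r)}$.
\end{lem}

\begin{proof}
For each fixed $\eta>0$, tameness gives $\log M(\eta r^{-2})=o(r)$. Letting $\eta\to0$ slowly, we obtain step graphexes $\W'$, depending on $r$, with $r^2\Delta(\W,\W')\to0$ and complexity $M=e^{o(r)}$. Apply \eqref{eq:labels} to the union of the two coupled processes, with each edge marked by the processes containing it. This gives $\E\|\tilde P_{r,t}-\tilde P'_{r,t}\|\le\PP(\Gamma_r\ne\Gamma_r')$. By \eqref{eq:couple}, it is therefore enough to prove both claims for $\W'$.

Let $G_r^*$ be the following marked version of $G'_r$. Its \emph{core} vertices are all latent points with label at most $r$ and type in a step, whether isolated or not, and each is marked by its step. Its other vertices are the leaves and dust endpoints of $G_r'$, each of which has exactly one neighbor. Define $P^*$ and $\tilde P^*$ from $G^*$ as $P_r$ and $\tilde P_{r,t}$ are defined from $G$. Forgetting the marks shows that $\|\tilde P'_{r,t}-P'_r\|\le\|\tilde P^*-P^*\|$. Since $\E v(G_r^*)\le4r^2M$, we have $v(G_r^*)\le V:=\lceil r^3M\rceil$ whp. This proves the second claim.

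Fix $0<\delta<\lambda-\kappa$, and take the families $\mathcal C_j$ given by Lemma~\ref{lem:compress} for $\W$. Let $\mathcal A$ be the set of marked graphs with at most $V$ vertices in which, for every $j$, any $j$ core vertices span a copy of a member of $\mathcal C_j$, ignoring loops. Whp the $W$-edges and $W'$-edges coincide, so $P^*(\mathcal A)\ge1-\delta-o(1)$.

Let $\mathcal E_j$ be the set of $j$-vertex marked graphs that can be sampled from a member of $\mathcal A$. To specify one, choose the graph on its core vertices, their steps and loops, and the neighbor of each other vertex. Thus
\[
|\mathcal E_j|\le\bigl(2Me^{(\kappa+\delta)r}+V\bigr)^j .
\]

Put $p=r/t$ and $u=r^2/t$. Because $\W'$ is a step graphex, the conditional law of $G_r^*$ given $Z$ depends only on $G_u^*$. Write it as $K(G_u^*,\cdot)$. By Lemma~\ref{lem:overlap}, and since a variance is at most the mean square distance from the constant $K(\emptyset,F)$,
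\[
\Var\tilde P^*(F)\le\sum_{E\ne\emptyset}\PP(G_u^*=E)K(E,F)^2+K(\emptyset,F)^2\,\PP(G_u^*\ne\emptyset).
\]
Let $F\in\mathcal A$, and let $E$ have $j$ vertices. Then
\[
\PP(G_u^*=E)K(E,F)=P^*(F)\,\PP(G_u^*=E\mid G_r^*=F)\le P^*(F)(Vp)^j\,1[E\in\mathcal E_j],
\]
since some $j$ vertices of $F$ must all receive labels in $[0,u]$. Using Cauchy--Schwarz and $\sum_FK(E,F)=1$, we get
\[
\sum_{F\in\mathcal A}\sd\tilde P^*(F)\le\Bigl(\sum_{j\ge1}(Vp)^j|\mathcal E_j|\Bigr)^{1/2}+\PP(G_u^*\ne\emptyset)^{1/2}.
\]
The first term tends to zero, because $Vp\,(2Me^{(\kappa+\delta)r}+V)=e^{(\kappa+\delta-\lambda+o(1))r}$. So does the second, because $\PP(G_u^*\ne\emptyset)\le\PP(v(G_r^*)>V)+Vp$. Hence $\E\|\tilde P^*-P^*\|\le\delta+o(1)$, and $\delta$ is arbitrary.
\end{proof}

We now turn to windows above the threshold. The observed graph may have far more than $s$ vertices. The point of the next proof is that only $O(s)$ of them are useful for imitating a dense part of $G_r$.

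\begin{lem}\label{lem:above}
Let $\W$ be any graphex, and let $c\kappa>1$. There is $\gamma>0$ such that, for every $\delta>0$, the following holds almost surely for all large $s$ and all $r\ge c\log s$. Every coupling of $F\sim\hat P_{r,s}$ and $F'\sim P_r$ has $d_r(F,F')>\gamma$ with probability at least $1-2\delta$.
\end{lem}

\begin{proof}
Choose $A$ with $\alpha=\Lambda(A)\in(0,\infty)$ and $\kappa':=\frac1{2\alpha}\int_{A\times A}h(W)>1/c$. Choose $\eta\in(0,1)$ with $1/c+2\sqrt{2\eta}<\kappa'$. Put $\gamma=\eta/(1+\alpha)$ and $j=\lfloor\alpha r-r^{2/3}\rfloor$.

Let $\varepsilon>0$ be small, to be chosen in terms of $\delta$. Take $H$ as in Definition~\ref{def:graphex} with $\Lambda(H)\le\varepsilon$. Take $B\supset H$ of finite measure with $\int_{(H^c)^2\setminus B^2}W\le\varepsilon$. Let $B_s$ be the set of latent points with label at most $s$ and type in $B$. By \eqref{eq:lln} and the strong law for Poisson processes, there is a constant $C$ such that almost surely, for large $s$, the observed process has
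\begin{itemize}
\item at most $2\varepsilon s$ latent points in $H$, at most $Cs$ in $B$, and at most $Cs$ loops;
\item at most $\varepsilon s^2$ non-loop $W$-edges that avoid $H$ and do not lie within $B$;
\item at most $Cs^2$ star or dust edges that avoid $H$.
\end{itemize}
Fix such an observation. All estimates below are uniform in $r\ge c\log s$.

Each map $\phi:[j]\to B_s\cup\{*\}$ defines a \emph{pattern}. This is the graph on $[j]$ in which distinct $i,i'$ are adjacent when $\phi(i)\phi(i')$ is an edge or loop of $\Gamma_s$; points sent to $*$ are isolated. Let $\mathcal D(x)$ be the set of graphs on $[j]$ that differ from a pattern in at most $xr^2$ pairs. Let $\mathcal A(x)$ be the set of graphs in which every list of $j$ distinct vertices spans a member of $\mathcal D(x)$, ignoring loops and allowing extra isolated vertices.

Changing the edges at one vertex alters at most $\alpha r$ pairs in a list. So if $F\in\mathcal A(\eta)$ and $d_r(F,F')\le\gamma$, then $F'\in\mathcal A(2\eta)$. It suffices to show that
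\[
\hat P_{r,s}(\mathcal A(\eta))\ge1-\delta\qquad\text{and}\qquad P_r(\mathcal A(2\eta))\to0 .
\]

For the first claim, draw from $\hat P_{r,s}$ and put $p=r/s$. Given a list of $j$ vertices, let $\phi$ send each copy of a point of $B_s$ to that point, and all other vertices to $*$. The pattern is a subgraph of the graph spanned by the list, and we bound the number of missing edges.

Let $X_1$ be the total number of copies of points in $H$, so $\E X_1\le2\varepsilon r$. These account for at most $jX_1$ missing edges. Let $X_2$ be the total number of non-loop edges arising from loops or from the $W$-edges in the second item above. Then $\E X_2\le\varepsilon r^2+Cr^2/s$.

Each edge in the third item has an end of degree one in $\Gamma_s$; call its other end the parent. Parents with at most $\varepsilon r$ copies account for at most $\varepsilon rj$ missing edges, since each copy of the degree-one end meets at most $\varepsilon r$ of them. Let $X_3$ be the total number of edges arising in this way from the other parents. For $N\sim\mathrm{Poi}(p)$ we have $\E[N;N>\varepsilon r]\le p^2/(\varepsilon r-1)$. Hence $\E X_3\le Cs^2p^3/(\varepsilon r-1)=O(r^2/s)$.

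Thus every list has at most $jX_1+X_2+X_3+\varepsilon rj$ missing edges. This bound does not depend on the list, and its mean is at most $((3\alpha+1)\varepsilon+o(1))r^2$. Markov's inequality gives the first claim if $\varepsilon$ is small enough.

For the second claim, \eqref{eq:subsets} and $\log s\le r/c$ give
\[
|\mathcal D(2\eta)|\le(Cs+1)^je^{2\sqrt{2\eta}\,rj}\le e^{(1/c+2\sqrt{2\eta}+o(1))rj}.
\]
In an independent copy of the process, let $R$ be the graph on $[j]$ spanned by the first $j$ latent points with type in $A$. Whp their labels are at most $r$. Their types are i.i.d.\ uniform on $A$. Minus the logarithm of the conditional probability of $R$ given the types is a sum of $\binom j2$ terms. Each term has mean $2\kappa'/\alpha$ and bounded second moment, and terms for disjoint pairs are independent. By Chebyshev's inequality, this conditional probability is $e^{-(\kappa'+o(1))rj}$ whp. Therefore
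\[
P_r(\mathcal A(2\eta))\le o(1)+|\mathcal D(2\eta)|\,e^{-(\kappa'+o(1))rj}\to0.\qedhere
\]
\end{proof}

We can now prove the threshold theorem.

\begin{thm}\label{thm:threshold}
Let $\W$ be any graphex, let $\kappa=\kappa(W)$, and let $c>0$. The following hold almost surely as $s\to\infty$.
\begin{enumerate}
\item[(a)] If $c\kappa<1$, then $\sup_{r\le c\log s}\bar d_r(\hat P_{r,s},P_r)\to0$.
\item[(b)] If $c\kappa<1$ and $\W$ is tame, then $\sup_{r\le c\log s}\|\hat P_{r,s}-P_r\|\to0$.
\item[(c)] If $c\kappa>1$, then $\inf_{r\ge c\log s}\|\hat P_{r,s}-P_r\|\to1$, and $\inf_{r\ge c\log s}\bar d_r(\hat P_{r,s},P_r)$ has a positive lower limit.
\end{enumerate}
\end{thm}

\begin{proof}
Part (c) follows from Lemma~\ref{lem:above}. For (b), choose $\varepsilon\in(0,1)$ with $\lambda:=(1-\varepsilon)/c>\kappa$. If $r=c\log s$, then $s^{1-\varepsilon}=e^{\lambda r}$. So Lemma~\ref{lem:tame} verifies the hypotheses of Lemma~\ref{lem:as}.

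For (a), the windows $r\le1$ are covered by Theorem~\ref{thm:universal}(b), so let $r\ge1$. Take $\eta>0$ with $c(\kappa+\sqrt\eta)<1$, and take $\W'$ from Lemma~\ref{lem:step}. Let $H$ be a set that witnesses $\Delta(\W,\W')<\eta$. Part (b) applies to $\W'$, and $\bar d_r(P_r,P_r')\le\eta$ by \eqref{eq:couple}.

It remains to compare $\hat P_{r,s}$ with $\hat P'_{r,s}$. Let $N_H$ be the number of latent points with label at most $s$ and type in $H$. Let $N_E$ and $N_L$ be the numbers of non-loop edges and of loops that avoid $H$ and lie in exactly one of $\Gamma_s$ and $\Gamma_s'$. Draw from both estimates using the same number of copies of each vertex. To turn one draw into the other, change the edges at all copies of points in $H$, and then correct the remaining edges one at a time. The expected cost gives, for $r,s\ge1$,
\[
\bar d_r(\hat P_{r,s},\hat P'_{r,s})\le\frac{N_H}s+\frac{N_E}{s^2}+\frac{2N_L}s .
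\]
The discrepant edges off $H$ form a graphex process, whose graphex is the restriction of $(0,|S-S'|,|W-W'|)$ to $H^c$. By \eqref{eq:lln} and the strong law for Poisson processes, the right side has an almost sure limit of at most $2\eta$. So the upper limit in (a) is at most $3\eta$, and $\eta$ is arbitrary.
\end{proof}

\subsection{The Minimax Window}\label{sec:minimax}

Theorem~\ref{thm:threshold}(c) concerns one estimator, and a parametric estimator can of course do better on a parametric model. We now consider arbitrary estimators. By an estimator we mean a family $(Q_s)$ of probability measures on graphs, where $Q_s$ is a measurable function of $G_s$. Let $\mathbb D$ be the class of graphexes $(0,0,W)$ with $W$ supported on $[0,1]^2$.

\begin{thm}\label{thm:minimax}
Let $r=c\log_2s$, and let $s\to\infty$.
\begin{enumerate}
\item[(a)] If $c<1$, then $\sup_{\mathbb D}\E\|\hat P_{r,s}-P_r\|\to0$.
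\item[(b)] If $c>1$, then $\sup_{\mathbb D}\E\|Q_s-P_r\|\to1$ for every estimator. Moreover, for every estimator there is a fixed $\{0,1\}$-valued member of $\mathbb D$ with $\limsup_s\E\|Q_s-P_r\|=1$.
\end{enumerate}
\end{thm}

\begin{proof}
On $\mathbb D$, $v(G_r)$ is dominated by a $\mathrm{Poi}(r)$ variable, so (a) follows from Theorem~\ref{thm:universal}(a).

For (b) we choose $W$ at random. For $n\ge2$, let $A_n=[0,1-\frac1n)$ and $B_n=[1-\frac1n,1-\frac1{n+1})$. Divide $A_n$ into $n^7$ equal intervals, the \emph{columns} of level $n$. Divide $B_n$ into $R_n=2^{\lceil n^3-n^{5/2}\rceil}$ equal intervals, the \emph{rows} of level $n$. On each product of a row and a column of the same level, and on its transpose, let $W$ equal an independent fair bit. These sets are disjoint. Let $W=0$ elsewhere.

Given $s$, put $n=\lfloor r^{1/3}\rfloor$, $k=n^3-2n^2$, $\ell=\lfloor n/2\rfloor$ and $N=\lfloor2r\rfloor$. Call a row of level $n$ \emph{unseen} if it contains the type of no latent point with label at most $s$. Let $\mathcal I$ be generated by these latent points and by all the bits except those in unseen rows. Then $G_s$ is almost surely determined by $\mathcal I$. Given $\mathcal I$, the bits in unseen rows are independent and fair.

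Let $\mathcal T$ be the set of graphs with at most $N$ vertices that have the following property. After padding to $N$ vertices with isolated ones, there are disjoint lists of $\ell$ and $k$ vertices whose $\ell\times k$ adjacency matrix equals the matrix of bits on some $\ell$ distinct unseen rows and $k$ distinct columns of level $n$.

Consider an independent size-$r$ sample from $W$. Its numbers of latent points in $A_n$ and $B_n$ are Poisson, with means at least $n^3-n^2$ and $n-1$. So whp it has at least $k$ points in $A_n$, at least $\ell$ in $B_n$, and at most $N$ in $[0,1]$. Since $k^2/n^7\to0$, the first $k$ points in $A_n$ lie in distinct columns whp. Whp at most $2s$ rows are seen, and $s\le2^{(n+1)^3/c}$ is exponentially smaller than $R_n$. So whp the first $\ell$ points in $B_n$ lie in distinct unseen rows. Hence $\E P_r(\mathcal T)\to1$, where the expectation now includes $W$.

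On the other hand, for each fixed graph $F$, a union bound gives
\[
\PP(F\in\mathcal T\mid\mathcal I)\le N^{k+\ell}\,n^{7k}\,R_n^{\ell}\,2^{-k\ell}=2^{O(n^3\log n)-(1/2-o(1))n^{7/2}}\to0.
\]
Since $Q_s$ is determined by $\mathcal I$, it follows that $\E Q_s(\mathcal T)\to0$. Therefore the risk $\E\|Q_s-P_r\|$, averaged over $W$, tends to one. This proves the first assertion. The risk is at most one, so it tends to one in $L^1$ as a function of $W$. It then tends to one for almost every $W$ along some sequence of sizes, which proves the second assertion.
\end{proof}

\begin{remark}
Apply part (b) to $Q_s=\hat P_{r,s}$. The resulting graphon has $\kappa=0$, yet the estimator fails in total variation at $r=c\log_2s$. So Theorem~\ref{thm:threshold}(b) is false without tameness, even for dense graphs. The same example shows that $1-\varepsilon$ cannot be replaced by $1+\varepsilon$ in Theorem~\ref{thm:universal}(b).
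\end{remark}

\section{Estimation for unknown sizes}\label{sec:unknown}

When $s$ is not observed, the target is the law of the \emph{graph sequence}, which lists the successive values of $(G_r)_{r\ge0}$. The estimator of \cite{VR} is then the undilated empirical graphon of $G_s$. Dilation does not change the law of the graph sequence \cite[Theorem 5.3]{VR}, so our results carry over.

Let $Q^{(m)}$ be the law of the initial part of the graph sequence consisting of the graphs $F$ with $e(F)\le m$. Let $\hat Q_s^{(m)}$ be the corresponding law for the empirical graphon of $G_s$. In the next theorem, neither the estimator nor the range of $m$ involves $s$.

\begin{thm}\label{thm:unknown}
For every graphex and all $m,r,s$,
\begin{equation}\label{eq:seq}
\|\hat Q_s^{(m)}-Q^{(m)}\|\le\|\hat P_{r,s}-P_r\|+\PP(e(G_r)\le m).
\end{equation}
If $\W$ is integrable and $\bar e>0$, then $\sup_{m\le m_s}\|\hat Q_s^{(m)}-Q^{(m)}\|\to0$ almost surely in each of the following cases:
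\begin{enumerate}
\item[(a)] $m_s=\alpha\log_2e(G_s)$, where $\alpha<1/4$;
\item[(b)] $\W$ is tame and $m_s=\alpha(\log e(G_s))^2$, where $4\alpha\kappa^2<\bar e$.
\end{enumerate}
\end{thm}

\begin{proof}
Couple $P_r$ and $\hat P_{r,s}$ optimally. When the two graphs agree, give them the same uniform labels, as \eqref{eq:labels} allows. The two graph sequences then agree up to size $r$. If moreover $e(G_r)>m$, this includes all their terms with at most $m$ edges. This proves \eqref{eq:seq}.

By \eqref{eq:lln}, $\log e(G_s)\sim2\log s$ almost surely. For (a), choose $\beta\in(2\alpha,1/2)$ and put $r=(\beta\log_2s/\bar e)^{1/2}$. Whp $e(G_r)=(\beta+o(1))\log_2s$ and $G_r$ has $O(r)$ loops, so $v(G_r)\le(2\beta+o(1))\log_2s$. The first term in \eqref{eq:seq} tends to zero by Theorem~\ref{thm:universal}(b). The second tends to zero, uniformly in $m\le m_s$, because $\beta>2\alpha$.

For (b), choose $c$ with $c\kappa<1$ and $\bar ec^2>4\alpha$, and put $r=c\log s$. The same argument applies, with Theorem~\ref{thm:threshold}(b) in place of Theorem~\ref{thm:universal}(b).
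\end{proof}

\begin{remark}
Fix $m$ in \eqref{eq:seq}, and let $s\to\infty$ and then $r\to\infty$. This recovers, for every nontrivial graphex, the consistency theorem for unknown sizes of \cite[Theorem 5.7]{VR} in the almost sure form of \cite{Jan}.
\end{remark}

\end{document}
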